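\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{\bf Bergman kernels, K\"ahler-Einstein volume forms and circular Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp inequality between the Bergman kernel and the complete K\"ahler-Einstein volume form at the center of any bounded pseudoconvex complete circular domain in $\C^n$. No boundary regularity is assumed, and equality at this one point characterizes the ball. The inequality follows from a volume comparison theorem on Stein cones, whose extremals are exactly the balls in Ricci-flat K\"ahler cones. For convex circular domains it strengthens the Blaschke-Santal\'o inequality. On an arbitrary bounded convex domain it holds at every point up to the factor $4^n$.
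\end{abstract}

\section{Introduction}

A bounded pseudoconvex domain $\Omega\subset\C^n$ carries two canonical volume forms. One is the Bergman kernel $K_\Omega(z)=K_\Omega(z,\bar z)$. The other belongs to the complete K\"ahler-Einstein metric of Cheng-Yau \cite{CY} and Mok-Yau \cite{MY}. Its density is $V_\Omega=e^u$, where $u$ is the unique strictly plurisubharmonic solution of
$$\det(u_{j\bar k})=e^u$$
for which the metric $(u_{j\bar k})$ is complete. The quotient $K_\Omega/V_\Omega$ is a biholomorphic invariant. On the unit ball it is the constant
$$\kappa_n=\frac{n!}{\pi^n(n+1)^n}.$$

Cheng \cite{Ch} and Yau \cite{Y} asked when the two metrics coincide. Among smoothly bounded strongly pseudoconvex domains this happens only for the ball, by Fu-Wong \cite{FW} and Nemirovski-Shafikov \cite{NS} for $n=2$ and by Huang-Xiao \cite{HX} in general. Hsiao-Huang-Li \cite{HHL} and Hsiao-Huang-Li-Shao \cite{HHLS} recently reached the same conclusion for all smoothly bounded pseudoconvex domains. See also Yuan \cite{Yu} for smooth Reinhardt domains and Ganguly-Sahi \cite{GS} for finite ball quotients. The results for domains start from the identity $K_\Omega\equiv\kappa_nV_\Omega$ and analyze it near a smooth boundary.

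In this paper we show that, in the presence of circular symmetry, this identity is the equality case of an inequality which holds for every domain. The inequality involves a single interior point. Recall that $\Omega$ is \emph{complete circular} if $c\Omega\subset\Omega$ whenever $|c|\le1$. Throughout, $n\ge2$.

\begin{theorem}\label{main}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex complete circular domain. Then
\begin{equation}\label{mainineq}
K_\Omega(0)\ge\kappa_nV_\Omega(0),\qquad\text{that is,}\qquad V_\Omega(0)\Vol(\Omega)\le\frac{\pi^n(n+1)^n}{n!}.
\end{equation}
Equality holds if and only if $\Omega$ is the image of the unit ball under a complex linear map.
\end{theorem}

For these domains, then, the Einstein hypothesis in Cheng's conjecture can be replaced by one numerical inequality, $K_\Omega(0)\le\kappa_nV_\Omega(0)$, and the boundary may be arbitrary.

Theorem \ref{main} is the smooth case of a statement about Stein spaces with an isolated singularity. Let $W$ be a connected compact complex manifold of dimension $n-1$, and let $L$ be an ample line bundle with $K_W\cong L^{-r}$ for an integer $r\geq1$. Write $X^*$ for $L^{-1}$ with its zero section removed, and $X=X^*\cup\{o\}$ for the associated normal Stein cone. There is a nowhere vanishing holomorphic $n$-form $\Theta$ on $X^*$ which equals $\xi^{r-1}d\xi\wedge dx_1\wedge\dots\wedge dx_{n-1}$ in suitable local coordinates, $\xi$ being the fiber coordinate. Set
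$$\nu=\frac{i^{n^2}}{2^n}\,\Theta\wedge\overline\Theta,\qquad a=\frac rn,\qquad\vartheta=a^n\,c_1(L)^{n-1},\qquad\omega_u=\frac i2\partial\bar\partial u.$$
For $(W,L)=(\mathbb P^{n-1},\mathcal O(1))$ we have $X=\C^n$ and $a=\vartheta=1$, and we take $\nu$ to be Lebesgue measure. Complete circular domains in $X$ are defined as in $\C^n$.

\begin{definition}\label{pot}
Let $\Omega\subset X$ be a relatively compact complete circular domain. A \emph{K\"ahler-Einstein potential} on $\Omega$ is a continuous circle-invariant function $u$ which is smooth and strictly plurisubharmonic on $\Omega\setminus\{o\}$, satisfies $\omega_u^n/n!=e^u\nu$ there, and is complete at infinity. The last condition means that every curve in $\Omega\setminus\{o\}$ tending to $\partial\Omega$ has infinite $\omega_u$-length.
\end{definition}

By a \emph{Ricci-flat cone potential} we mean a smooth, positive, strictly plurisubharmonic function $h$ on $X^*$ such that $h(cv)=|c|^{2a}h(v)$ for $c\in\C^*$ and $\omega_h^n$ is a constant multiple of $\nu$. Such an $h$ exists exactly when $W$ admits a K\"ahler-Einstein metric (see \S2.3).

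\begin{theorem}\label{cone}
Let $u$ be a K\"ahler-Einstein potential on a relatively compact complete circular domain $\Omega\subset X$. Then, for every $s\in(0,\infty]$,
\begin{equation}\label{comparison}
e^{u(o)}\,\nu\big(\{u<u(o)+s\}\big)\le\frac{\vartheta}{\kappa_n}\big(1-e^{-s/(n+1)}\big)^n.
\end{equation}
Equality holds for one value of $s$ if and only if it holds for all $s$. This happens if and only if there is a Ricci-flat cone potential $h$ with
\begin{equation}\label{model}
\Omega=\{h<1\},\qquad u=u(o)-(n+1)\log(1-h).
\end{equation}
\end{theorem}

Since every sublevel set is controlled, Theorem \ref{cone} also bounds the pluricanonical Bergman kernels. For real $m\ge1$ put
$$K_m(o)=\sup\Big\{|\phi(o)|^2:\ \phi\in\mathcal O(\Omega),\ \int_\Omega|\phi|^2e^{-(m-1)u}\,\nu\le1\Big\}.$$
Thus $K_1(o)$ is the Bergman kernel of $\Omega$ at the vertex, in the frame $\Theta$.

\begin{corollary}\label{pluri}
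In the setting of Theorem \ref{cone}, for every $m\ge1$,
$$K_m(o)\ge\frac{\kappa_n}{\vartheta}\binom{m(n+1)-1}{n}e^{mu(o)},$$
with equality if and only if \eqref{model} holds. If $W$ admits a K\"ahler-Einstein metric, then $K_1(o)\ge\kappa_ne^{u(o)}$, with equality if and only if $X=\C^n$ and $\Omega$ is a linear image of the ball.
\end{corollary}

The last part of the paper removes the symmetry from the domain under study. Let $\beta_n=\pi^n/n!$ be the volume of the unit ball.

\begin{theorem}\label{convex}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain.
\begin{enumerate}
\item[(1)] If $B\subset\C^n$ is a bounded pseudoconvex complete circular domain and $\Phi:B\to\Omega$ is holomorphic, then
$$V_\Omega(\Phi(0))\,|\det\Phi'(0)|^2\le\frac{1}{\kappa_n\Vol(B)}.$$
\item[(2)] If $\Omega$ is convex, then $K_\Omega\ge4^{-n}\kappa_nV_\Omega$ at every point.
\item[(3)] If $\Omega$ is convex and complete circular, with polar body $\Omega^\circ$, then
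$$\frac{\Vol(\Omega^\circ)}{\beta_n}\le\frac{V_\Omega(0)}{(n+1)^n}\le\frac{\beta_n}{\Vol(\Omega)}.$$
\end{enumerate}
\end{theorem}

Part (1) is a Schwarz lemma in which the source enters only through its volume. The outer inequality in (3) is the Blaschke-Santal\'o inequality for unit balls of complex normed spaces, of which Cordero-Erausquin \cite{CE} gave a complex analytic proof. So the K\"ahler-Einstein volume separates the two sides of that inequality.

Our sharp results need the circle action. We do not know whether the factor $4^{-n}$ in (2) can be removed, and we do not classify Bergman-Einstein domains with general boundary.

The proof of Theorem \ref{cone} uses the partial Legendre transform of Kiselman \cite{Ki} and the Duistermaat-Heckman formula \cite{DH}. The closest earlier work known to us is that of Berman-Berndtsson \cite{BB}, who obtained sharp inequalities for circle-invariant plurisubharmonic functions by symmetrization. We do not symmetrize. The Einstein equation determines one integral over each level set of the moment map exactly. We then bound the logarithmic radius of $\Omega$, along each ray, by an average of the logarithms of these integrands, and apply Jensen's inequality.

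\section{Proof of Theorem \ref{cone}}

Write $N=n+1$. Fix a smooth Hermitian metric $|\cdot|$ on $L^{-1}$. For $v\in X^*$ let $x\in W$ be its base point and let $t=a\log|v|^2$. Circle-invariant functions on $X^*$ are functions of $(t,x)\in\mathbb R\times W$. Multiplication by $c$ scales $\nu$ by $|c|^{2r}$. Hence $\nu$ pushes forward to
\begin{equation}\label{polar}
e^{nt}\,dt\,d\sigma(x),
\end{equation}
where $\sigma$ is a smooth positive measure on $W$. The set $\Omega\setminus\{o\}$ has the form $\{t<T(x)\}$ with $T$ finite. We put
$$f(t,x)=u-u(o).$$

\subsection{The level sets of the moment map}

Fix $x$. Strict plurisubharmonicity gives $f_{tt}>0$, and continuity at $o$ gives $f\to0$ as $t\to-\infty$. Hence $f>0$ and $f_t>0$. For $t<0$ sufficiently negative, convexity gives $\frac{|t|}2f_t(t,x)\le f(t/2,x)$, so that
\begin{equation}\label{vertex}
t\,f_t(t,x)\to0\qquad\text{as }t\to-\infty.
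\end{equation}
The ray over $x$ has length element a constant multiple of $\sqrt{f_{tt}}\,dt$. Its length is infinite near $T(x)<\infty$. By the Cauchy-Schwarz inequality $\int^{T(x)}f_{tt}\,dt=\infty$, so $f_t\to\infty$ as $t\to T(x)$.

It follows that $(t,x)\mapsto(f_t(t,x),x)$ is a diffeomorphism of $\{t<T(x)\}$ onto $(0,\infty)\times W$. We write its inverse as $(\lambda,x)\mapsto(q(\lambda,x),x)$ and set
$$F(\lambda,x)=f(q(\lambda,x),x),\qquad w=F+nq.$$
A prime will denote $\partial/\partial\lambda$. By construction,
\begin{equation}\label{derivs}
q'>0,\qquad F'=\lambda q',\qquad w'=(\lambda+n)q'.
\end{equation}

\begin{lemma}\label{mass}
For every $\lambda>0$,
$$e^{u(o)}\int_We^{w(\lambda,x)}\,d\sigma(x)=\frac{\vartheta\pi^n}{(n-1)!}\,\lambda^n\Big(1+\frac\lambda N\Big).$$
\end{lemma}

\begin{proof}
We compute the push-forward of $\omega_u^n/n!$ to $(0,\infty)\times W$. In a local trivialization write $|v|^2=|\xi|^2e^{\chi(x)}$. The local forms $\frac i2\partial\bar\partial\chi$ glue to a form in the class $\pi c_1(L)$. Let $\zeta=a\log\xi$ and $y=\zeta+\bar\zeta=t-a\chi$, and write $u=U(y,x)$. Define $y_\lambda(x)$ by $U_y(y_\lambda(x),x)=\lambda$, and put
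$$\varphi_\lambda(x)=U(y_\lambda(x),x)-\lambda y_\lambda(x).$$
The function $\varphi_\lambda-a\lambda\chi=u(o)+F-\lambda q$ is smooth on all of $W$. Therefore $\eta_\lambda=\frac i2\partial\bar\partial\varphi_\lambda$ is a global form on $W$, in the class $\pi a\lambda\,c_1(L)$.

Implicit differentiation gives
$$(\varphi_\lambda)_{j\bar k}=U_{j\bar k}-\frac{U_{yj}U_{y\bar k}}{U_{yy}}.$$
This is the Schur complement of $u_{\zeta\bar\zeta}=U_{yy}$ in the complex Hessian of $u$. So in the coordinates $(\zeta,x)$ the Hessian has determinant $U_{yy}\det((\varphi_\lambda)_{j\bar k})$. Integration over the circle turns $\frac i2d\zeta\wedge d\bar\zeta$ into $\pi a\,dy$, and $U_{yy}\,dy=d\lambda$ for fixed $x$. Thus $\omega_u^n/n!$ pushes forward to
$$\pi a\,d\lambda\;\frac{\eta_\lambda^{n-1}}{(n-1)!}.$$
On the other hand, by \eqref{polar}, $e^u\nu$ pushes forward to $e^{u(o)}e^wq'\,d\lambda\,d\sigma$. We equate the two expressions and integrate over $W$:
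$$e^{u(o)}\int_We^wq'\,d\sigma=\frac{\vartheta\pi^n}{(n-1)!}\,\lambda^{n-1}.$$
By \eqref{derivs}, multiplying the left side by $\lambda+n$ gives the derivative of $e^{u(o)}\int_We^wd\sigma$. As $\lambda\to0$, the function $w$ decreases to $-\infty$, so $\int_We^wd\sigma\to0$. Integrating $(\lambda+n)\lambda^{n-1}$ from $0$ proves the lemma.
\end{proof}

\subsection{An estimate along each ray}

The model function $-N\log(1-e^t)$ has the data
$$q_0(\lambda)=\log\frac{\lambda}{\lambda+N},\qquad F_0(\lambda)=N\log\Big(1+\frac\lambda N\Big).$$
They satisfy $F_0'=\lambda q_0'$ and $e^{F_0+nq_0}=N^{-n}\lambda^n(1+\lambda/N)$. We measure the deviation from the model by
$$\tau=q-q_0,\qquad g=F-F_0,\qquad b=g+n\tau.$$
Then
\begin{equation}\label{dev}
g'=\lambda\tau',\qquad b'=(\lambda+n)\tau'.
\end{equation}
Lemma \ref{mass} now says that the integral of $e^b$ does not depend on $\lambda$:
\begin{equation}\label{M}
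\int_We^{b(\lambda,x)}\,d\sigma(x)=M,\qquad M:=\frac{n\vartheta}{\kappa_n}\,e^{-u(o)}.
\end{equation}

For $0<\Lambda\le\infty$ define a measure on $(0,\Lambda)$ by
$$dp_\Lambda(\lambda)=\Big(1+\frac n\Lambda\Big)\frac{n\,d\lambda}{(\lambda+n)^2}.$$
It is a probability measure, and the whole argument depends on this fact.

\begin{lemma}\label{average}
For every $x\in W$ and $0<\Lambda<\infty$, the function $b(\cdot,x)$ is $p_\Lambda$-integrable and
$$n\Big(\tau(\Lambda,x)-\frac{g(\Lambda,x)}{\Lambda}\Big)=\int_0^\Lambda b(\lambda,x)\,dp_\Lambda(\lambda).$$
\end{lemma}

\begin{proof}
By \eqref{dev} we have $(\lambda\tau-g)'=\tau$. Hence
$$\Big(\frac{n(\lambda\tau-g)}{\lambda+n}\Big)'=\frac{n(n\tau+g)}{(\lambda+n)^2}=\frac{nb}{(\lambda+n)^2}.$$
As $\lambda\to0$ we have $g\to0$ and $\lambda q_0\to0$. Also $\lambda q\to0$ by \eqref{vertex}. So $\lambda\tau-g\to0$. Integrating from $0$ to $\Lambda$ and multiplying by $(\Lambda+n)/\Lambda$ gives the formula, with an improper integral at $0$.

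Since $w$ is increasing, $b\le C(x)+n|\log\lambda|$ near $\lambda=0$. The positive part of $b$ is therefore integrable there, and the convergent improper integral converges absolutely.
\end{proof}

Given $s\in(0,\infty]$, let $\Lambda\in(0,\infty]$ be determined by $F_0(\Lambda)=s$. With the convention $q_0(\infty)=0$, we have
$$e^{q_0(\Lambda)}=1-e^{-s/N}.$$
The set $\{u<u(o)+s\}\setminus\{o\}$ has the form $\{t<T_s(x)\}$, where $T_\infty=T$.

\begin{lemma}\label{radius}
For almost every $x\in W$,
\begin{equation}\label{ray}
nT_s(x)\le nq_0(\Lambda)+\int_0^\Lambda b(\lambda,x)\,dp_\Lambda(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and a finite $\ell>0$. The convex function $f(\cdot,x)$ lies above its tangent line at $q(\ell,x)$, which has slope $\ell$. For every $t<T(x)$ this gives
$$t\le q(\ell,x)+\frac{f(t,x)-F(\ell,x)}{\ell}.$$
Substituting $q=q_0+\tau$ and $F=F_0+g$, and using Lemma \ref{average}, we obtain
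\begin{equation}\label{tangent}
nt\le nq_0(\ell)+\frac n\ell\big(f(t,x)-F_0(\ell)\big)+\int_0^\ell b\,dp_\ell.
\end{equation}
If $s<\infty$, take $\ell=\Lambda$. For $t<T_s(x)$ the middle term is negative, and \eqref{ray} follows.

Suppose $s=\infty$. By \eqref{M} and Tonelli's theorem, $e^{b(\cdot,x)}$ is $p_\infty$-integrable for almost every $x$. So is the positive part of $b(\cdot,x)$. For such $x$,
$$\int_0^\ell b\,dp_\ell=\Big(1+\frac n\ell\Big)\int_0^\ell b\,dp_\infty\longrightarrow\int_0^\infty b\,dp_\infty\in[-\infty,\infty)$$
as $\ell\to\infty$. For fixed $t$, the first two terms on the right of \eqref{tangent} tend to zero. Letting $\ell\to\infty$ and then $t\to T(x)$ proves \eqref{ray}.
\end{proof}

We can now prove \eqref{comparison}. Using in turn \eqref{polar}, Lemma \ref{radius}, Jensen's inequality and \eqref{M}, we find
\begin{align}
\nu\big(\{u<u(o)+s\}\big)&=\frac1n\int_We^{nT_s}\,d\sigma\notag\\
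&\le\frac{e^{nq_0(\Lambda)}}n\int_W\exp\Big(\int_0^\Lambda b\,dp_\Lambda\Big)d\sigma\notag\\
&\le\frac{e^{nq_0(\Lambda)}}n\int_0^\Lambda\!\!\int_We^b\,d\sigma\,dp_\Lambda=\frac Mn\big(1-e^{-s/N}\big)^n.\label{jensen}
\end{align}
By the definition of $M$, this is \eqref{comparison}.

\subsection{The case of equality}

Suppose that equality holds for some $s$. Then Jensen's inequality in \eqref{jensen} is an equality for almost every $x$, so $b(\cdot,x)$ is constant on $(0,\Lambda)$ for those $x$. By continuity, $b'=0$ on $(0,\Lambda)\times W$. By \eqref{dev}, on this set $\tau=\tau(x)$ is a smooth function of $x$ alone, and $g$ is independent of $\lambda$. Since $g\to0$ as $\lambda\to0$, we get $g=0$. This means that
\begin{equation}\label{profile}
f(t,x)=-N\log\big(1-e^{t-\tau(x)}\big)\qquad\text{for }t<\tau(x)+q_0(\Lambda).
\end{equation}

A smooth strictly plurisubharmonic solution of the Einstein equation is real analytic, by elliptic regularity. Hence \eqref{profile} persists along each ray for $t<\min\{T(x),\tau(x)\}$. The right side of \eqref{profile} blows up at $\tau(x)$, so $T(x)\le\tau(x)$. Since $f_t\to\infty$ at $T(x)$, we have $T(x)=\tau(x)$. Thus \eqref{model} holds with the smooth function $h=e^{t-\tau(x)}$, which satisfies $h(cv)=|c|^{2a}h(v)$.

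It remains to identify $h$. In the coordinates of Lemma \ref{mass}, write $h=e^{\zeta+\bar\zeta+\gamma(x)}$. For a smooth function $G$, the complex Hessian of $G(\log h)$ is diagonal in the splitting defined by $\partial\log h$ and $dx_1,\dots,dx_{n-1}$. Its two blocks are $G''$ and $G'(\gamma_{j\bar k})$, where now the primes denote derivatives of $G$. Apply this to $G(t)=e^t$ and to $G(t)=-N\log(1-e^t)$. It shows that $u$, $h$ and $\gamma$ are strictly plurisubharmonic together, and that
$$\omega_u^n=N^n(1-h)^{-N}\omega_h^n.$$
The equation for $u$ becomes $\omega_h^n/n!=N^{-n}e^{u(o)}\nu$. So $h$ is a Ricci-flat cone potential.

In the same coordinates, $\nu$ has density a constant times $e^{n(\zeta+\bar\zeta)}$. The equation for $h$ therefore says that $e^{n\gamma}\det(\gamma_{j\bar k})$ is constant. This is the K\"ahler-Einstein equation for the metric $(\gamma_{j\bar k})$ on $W$. Conversely, a suitably scaled K\"ahler-Einstein metric on $W$ defines such an $h$.

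Finally, suppose that \eqref{model} holds, and write $h=e^{t-\tau(x)}$. Then $q=q_0+\tau(x)$ and $F=F_0$, so $b=n\tau(x)$. Also $T_s=\tau+q_0(\Lambda)$. Both inequalities in \eqref{jensen} are equalities for every $s$. This completes the proof of Theorem \ref{cone}. \qed

\section{Proof of Theorem \ref{main} and Corollary \ref{pluri}}

Let $\Omega\subset X$ be complete circular and let $\phi\in\mathcal O(\Omega)$. The mean value of $\phi$ on every circle orbit is $\phi(o)$. Hence constants are extremal in the definition of $K_m(o)$, and
\begin{equation}\label{kernel}
K_m(o)^{-1}=\int_\Omega e^{-(m-1)u}\,\nu.
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} By \cite{MY}, the complete K\"ahler-Einstein metric of $\Omega$ exists and is unique. It is therefore invariant under the rotations $z\mapsto e^{i\theta}z$. Their Jacobians have modulus one, so $u=\log V_\Omega$ is invariant as well. Thus $u$ is a K\"ahler-Einstein potential in the sense of Definition \ref{pot}, with $X=\C^n$ and $\vartheta=1$. By \eqref{kernel} we have $K_\Omega(0)=1/\Vol(\Omega)$, and \eqref{mainineq} is the case $s=\infty$ of Theorem \ref{cone}.

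If equality holds, then $\Omega=\{h<1\}$, where
$$h=1-e^{-(u-u(0))/(n+1)}\quad\text{on }\Omega.$$
This function is smooth at the origin and satisfies $h(cz)=|c|^2h(z)$. It therefore equals the Hermitian part of its second-order Taylor polynomial. So $h$ is a positive definite Hermitian form, and $\Omega$ is a linear image of the ball. The converse follows from the invariance of $K_\Omega/V_\Omega$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{pluri}:} For $m=1$ the first assertion is the case $s=\infty$ of Theorem \ref{cone}. For $m>1$, we integrate \eqref{comparison} against $(m-1)e^{-(m-1)s}ds$. Integrating by parts and substituting $y=1-e^{-s/N}$, we get
\begin{align*}
e^{mu(o)}\int_\Omega e^{-(m-1)u}\,\nu&\le\frac\vartheta{\kappa_n}\int_0^1(1-y)^{(m-1)N}\,ny^{n-1}\,dy\\
&=\frac\vartheta{\kappa_n}\binom{mN-1}{n}^{-1}.
\end{align*}
With \eqref{kernel} this is the required inequality. Equality forces equality in \eqref{comparison} for almost every $s$, so it is equivalent to \eqref{model}.

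Now assume that $W$ is K\"ahler-Einstein. We use three known theorems.
\begin{itemize}
\item A K\"ahler-Einstein Fano manifold of dimension $d$ satisfies $c_1^d\le(d+1)^d$ (Fujita \cite{F}).
\item If $K_W\cong L^{-r}$ with $L$ ample and $\dim W=d$, then $r\le d+1$, with equality only for $(\mathbb P^d,\mathcal O(1))$ (Kobayashi-Ochiai \cite{KO}).
\item Every K\"ahler-Einstein metric on $\mathbb P^d$ is a multiple of the Fubini-Study metric up to an automorphism (Bando-Mabuchi \cite{BM}).
\end{itemize}
The first two give
$$\vartheta=\frac rn\cdot\frac{c_1(W)^{n-1}}{n^{n-1}}\le1,$$
so $K_1(o)\ge\kappa_ne^{u(o)}$. If equality holds, then $\vartheta=1$, so $r=n$ and $X=\C^n$. Moreover \eqref{model} holds. By the third theorem, $h$ is a Hermitian form. Conversely, on a linear image of the ball the function $\log V_\Omega$ gives equality, and by the following remark it is the only K\"ahler-Einstein potential there.

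Indeed, let $u$ be any K\"ahler-Einstein potential on the ball. It is a continuous plurisubharmonic function, so its Monge-Amp\`ere measure does not charge the origin, and the equation holds on the whole ball. Along each ray $u$ is increasing. We check that $u=\log V_\Omega$ by applying the Omori-Yau maximum principle near infinity in its localized form: a supremum of $u-\log V_\Omega$ or of its negative that is positive is excluded at infinity by completeness of the metric subtracted, whose Ricci curvature is constant. It is excluded on relatively compact subsets by the Bedford-Taylor comparison principle. \qed

\begin{remark}
Suppose that $W$ is K\"ahler-Einstein and that the Bergman metric of $\Omega\subset X$ is complete at infinity. Suppose also that its kernel $K$, in the frame $\Theta$, satisfies $\omega_{\log K}^n/n!=JK\nu$ for a constant $J$. Then $\log(JK)$ is a K\"ahler-Einstein potential. Corollary \ref{pluri} gives $J\le\vartheta/\kappa_n\le1/\kappa_n$, and $J=1/\kappa_n$ only for the ball. Here $1/\kappa_n$ is the value of $J$ at a strongly pseudoconvex boundary. No regularity of $\partial\Omega$ is used.
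\end{remark}

\begin{example}
For the polydisc $\Delta^n$ we have $V_{\Delta^n}(0)=2^n$ and $\Vol(\Delta^n)=\pi^n$. In this case \eqref{mainineq} reads $2^n\,n!\le(n+1)^n$. The inequality is strict for $n\ge2$, although the Bergman metric of $\Delta^n$ is Einstein.
\end{example}

\section{Proof of Theorem \ref{convex}}

We use the Schwarz lemma for volume forms \cite{MY} in two forms. Let $\Omega$ and $B$ be bounded pseudoconvex domains in $\C^n$. If $\Phi:B\to\Omega$ is holomorphic, then
\begin{equation}\label{schwarz}
(V_\Omega\circ\Phi)\,|\det\Phi'|^2\le V_B.
\end{equation}
If $v$ is smooth and strictly plurisubharmonic on $\Omega$ with $\det(v_{j\bar k})\ge e^v$, then $e^v\le V_\Omega$.

\medskip
\noindent{\bf Proof of (1):} Evaluate \eqref{schwarz} at the origin and apply Theorem \ref{main} to $B$. \qed

\medskip
\noindent{\bf Proof of (2):} Fix $z\in\Omega$ and let
$$B=\{v\in\C^n:\ z+cv\in\Omega\text{ for all }|c|\le1\}.$$
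This is a bounded convex complete circular domain. Part (1), applied to the translation $v\mapsto z+v$, gives $\kappa_nV_\Omega(z)\le1/\Vol(B)$.

Let $A(v)$ be the Azukawa metric of $\Omega$ at $z$, and let $I=\{A<1\}$. B\l ocki and Zwonek \cite{BZ} proved that
$$K_\Omega(z)\ge\frac1{\Vol(I)}$$
for every pseudoconvex domain. It is therefore enough to show that $I\subset2B$.

Let $v\ne0$, and let $\delta$ be the radius of the largest open disc $\{z+cv:|c|<\delta\}$ contained in $\Omega$. Choose $c_0$ with $|c_0|=\delta$ and $z+c_0v\in\partial\Omega$. By convexity there is a complex linear functional $\ell$ with $\operatorname{Re}\ell(y-z)<1$ for $y\in\Omega$ and $\operatorname{Re}\ell(c_0v)=1$. The function
$$y\longmapsto\frac{\ell(y-z)}{2-\ell(y-z)}$$
maps $\Omega$ into the unit disc and vanishes at $z$. The Azukawa metric dominates the Carath\'eodory metric, so
$$A(v)\ge\frac{|\ell(v)|}2\ge\frac1{2\delta}.$$
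Thus $A(v)<1$ implies $\delta>1/2$, that is, $v\in2B$. \qed

\medskip
For (3) we need an elementary fact about moments of inertia. For a bounded open set $E\subset\C^n$, let $C(E)$ be the Hermitian covariance matrix of the uniform probability measure on $E$.

\begin{lemma}\label{inertia}
We have $\det C(E)\ge\Vol(E)/(\beta_nN^n)$.
\end{lemma}

\begin{proof}
Under a complex affine map both sides are multiplied by the squared modulus of its determinant. So we may assume that $E$ has barycenter $0$ and that $C(E)$ is the identity. The mean of $|\eta|^2$ over $E$ is then $n$. It is at least the mean over the centered ball of the same volume. If that ball has radius $R$, its mean is $nR^2/N$. Hence $R^2\le N$ and $\Vol(E)\le\beta_nN^n$.
\end{proof}

\noindent{\bf Proof of (3):} The right inequality is Theorem \ref{main}. For the left one we use a complex version of a known relation between covariance matrices and volumes of projective images of the polar body; see Klartag \cite{Kl} for the real case.

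Since $\Omega$ is circular, we may identify the interior of its polar with
$$\Omega^\circ=\{\xi:\ |z\cdot\xi|<1\text{ for all }z\in\overline\Omega\},$$
where $z\cdot\xi=\sum z_j\xi_j$. On $\Omega$ define the smooth function
$$\psi(z)=\log\int_{\Omega^\circ}|1-z\cdot\xi|^{-2N}\,d\!\Vol(\xi).$$
For fixed $z$, the projective map $\xi\mapsto\eta=\xi/(1-z\cdot\xi)$ is injective on $\Omega^\circ$ and has complex Jacobian $(1-z\cdot\xi)^{-N}$. If $E_z$ is the image of $\Omega^\circ$, then $e^{\psi(z)}=\Vol(E_z)$. Since
$$\frac{\partial}{\partial z_j}(1-z\cdot\xi)^{-N}=N\eta_j(1-z\cdot\xi)^{-N},$$
differentiation under the integral gives $(\psi_{j\bar k})=N^2C(E_z)$. By Lemma \ref{inertia},
$$\det(\psi_{j\bar k})\ge\frac{N^n}{\beta_n}\,e^\psi.$$
Thus $v=\psi+\log(N^n/\beta_n)$ satisfies $\det(v_{j\bar k})\ge e^v$, and so $e^v\le V_\Omega$. At $z=0$ this reads
$$\frac{N^n}{\beta_n}\Vol(\Omega^\circ)\le V_\Omega(0),$$
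which completes the proof of Theorem \ref{convex}. \qed

\end{document}
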